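\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\bW}{\mathbf W}
\newcommand{\bL}{\mathbf L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rep}{\operatorname{Re}}
\newcommand{\Imp}{\operatorname{Im}}

\title{A variational principle for the Kuramoto model on graphs.\\
Nonlinear stability of partially locked states\\ at all coupling strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiba and Medvedev located the onset of synchronization in the Kuramoto model on convergent graph sequences and described, by a formal center manifold reduction, the patterns that appear near it. We characterize the stable patterns at every coupling strength. For any graphon and any even unimodal frequency density analytic in a strip, a partially locked state of the mean field equation is nonlinearly stable if and only if its order parameter is a local minimizer of an explicit energy. No nondegeneracy is assumed. We also show that oscillations of small amplitude cannot persist, which excludes Hopf bifurcations.

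It follows that every graphon supports a stable synchronized pattern for every coupling above the threshold. At the onset, the pattern of least energy minimizes the $L^4$ norm on the unit sphere of the principal eigenspace, whatever its dimension. On connected nonnegative graphons the in-phase state is unique and is exponentially stable along its entire branch. On a circle we obtain an explicit stability criterion for twisted states.
\end{abstract}

\section{Introduction}

In Kuramoto's population of phase oscillators with random intrinsic frequencies \cite{Kur75}, sufficiently strong coupling locks the slow oscillators while the fast ones keep drifting. Kuramoto found this partially locked state from a self-consistency equation and left its stability open (see \cite{Str00}). For all-to-all coupling and even unimodal frequency densities, the local theory is now complete. Mirollo and Strogatz proved that there are no unstable eigenvalues \cite{MS07}. Chiba \cite{Chi15} and Dietert \cite{Die16} analyzed the bifurcation from incoherence. Dietert, Fernandez, and G\'erard-Varet proved nonlinear stability in a weak topology \cite{DFG18}. A review can be found in \cite{DF18}.

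On a graph there may be many partially locked states, and one wants to know how the network selects the stable ones. Chiba and Medvedev derived the mean field limit of the Kuramoto model (KM) on convergent graph sequences and computed the critical coupling \cite{CM1}. In \cite{CM2} they obtained amplitude equations near this value, when the principal eigenvalue of the graph limit is simple, or double because of translation symmetry. That analysis is formal, since it assumes a center manifold and does not include nonlinear estimates. Farther from the threshold, earlier work includes a self-consistency equation for networks \cite{ROH05}, studies of the reduced equations available for Lorentzian frequencies \cite{BAO11,OWL14}, and results on fully locked states \cite{BH25}.

For identical oscillators the KM is a gradient flow, and its stable states are the minima of a potential. With distributed frequencies the potential is no longer a function on the phase space, and the drifting oscillators never come to rest. We show that stability is nevertheless decided by minimization.

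Let $I=[0,1]$ and let $W:I^2\to[-1,1]$ be symmetric and measurable. The KM on a sequence of graphs with weights $W_{nij}$ and limit $W$ reads
\[
\dot\theta_{ni}=\omega_i+Kn^{-1}\sum_{j=1}^nW_{nij}\sin(\theta_{nj}-\theta_{ni}),\qquad i=1,\dots,n,
\]
where the $\omega_i$ are independent with density $g$. We take $K>0$, since the sign of $K$ can be absorbed in $W$. The mean field equation of \cite{CM1} for the distribution $\rho$ of the phase, given $\omega\in\R$ and $x\in I$, is
\begin{equation}\label{MF}
\partial_t\rho+\partial_\theta\big\{\rho\,\big(\omega+\Imp(e^{-i\theta}b)\big)\big\}=0,\qquad b=K\bW Z,
\end{equation}
where
\[
Z(t,x)=\int_\R\int e^{i\theta}\rho(t,d\theta\,|\,\omega,x)\,g(\omega)\,d\omega,\qquad
\bW f(x)=\int_IW(x,y)f(y)\,dy .
\]
We call $Z$ the order parameter and $b$ the field. The order parameter used in \cite{CM2} is $h=\bW Z$.

Throughout the paper, $g$ is an even probability density, nonincreasing on $[0,\infty)$, and holomorphic in a strip $|\Imp\omega|<2a$, with
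\begin{equation}\label{G}
\sup_{|y|<2a}\int_\R(1+|\omega|)\,|g(\omega+iy)|\,d\omega<\infty .
\end{equation}
The Gaussian density is an example. By analyticity, $g$ is positive on $\R$ and strictly decreasing on $[0,\infty)$.

A population held in a constant field of strength $r$ has coherence
\begin{equation}\label{R}
R(r)=r\int_{-1}^1g(ru)\sqrt{1-u^2}\,du .
\end{equation}
In terms of the inverse function $R^{-1}$ we define the \emph{energy}
\begin{equation}\label{E}
\cE(Z)=\int_I\Psi(Z(x))\,dx-\frac K2\iint_{I^2}W(x,y)\Rep\big(Z(x)\overline{Z(y)}\big)\,dx\,dy,
\qquad \Psi(Z)=\int_0^{|Z|}R^{-1}(y)\,dy .
\end{equation}
Its critical points are the solutions of the self-consistency equation. We call them \emph{patterns}. Our main result, Theorem~\ref{main}, is the following.

\begin{quote}
\emph{For every $W$ and $K$, a pattern is nonlinearly stable under \eqref{MF} if and only if it is a local minimizer of $\cE$. Every solution that starts near a local minimizer converges to a pattern.}
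\end{quote}

The theorem covers degenerate critical points, and therefore applies at bifurcation values and to graphs with continuous symmetries. Theorem~\ref{nohopf} adds that a solution whose field eventually varies by less than a fixed amount must converge. This amount does not depend on the graph.

Section~\ref{prelim} introduces the topology in which stability is measured. In Section~\ref{energy} we show that the order parameter relaxes through a memory kernel, and that unimodality of $g$ makes this kernel dissipative at every field strength (Lemma~\ref{positive}). This leads to a nonlinear energy inequality, from which the two theorems are derived in Section~\ref{stability}. Section~\ref{sync} is devoted to the global minimizers of $\cE$. They give stable synchronization for all $K$ above the threshold of \cite{CM1}. Near the threshold they yield the bifurcation formulas of \cite{CM2} and extend them to principal eigenvalues of any multiplicity.

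Several ingredients come from earlier work. The M\"obius structure of the characteristics and their contraction at complex frequencies go back to \cite{OA08,OA09,MMS09}. Our metric is modeled on the weak norm of \cite{DFG18}. The linear response of a partially locked population was computed in \cite{MS07,OW13,DFG18}, and Lemma~\ref{positive} takes the place of the analysis of the characteristic equation in \cite{MS07}. Energy estimates with kernels of positive type are classical \cite{GLS90}. The passage from such estimates to convergence follows \L ojasiewicz and Simon \cite{Loj65,Sim83}, and was adapted to equations with memory in \cite{AF01}. For analytic gradient flows in finite dimensions, the equivalence of stability and minimality is due to Absil and Kurdyka \cite{AK06}.

All results concern the mean field equation. We do not prove that $\cE$ decreases along arbitrary solutions, or that every solution converges.

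\section{Preliminaries}\label{prelim}

We identify $\C$ with $\R^2$ and write $v\cdot w=\Rep(\bar vw)$. The real inner product and the norm of $L^2(I;\C)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. The operator $\bW$ is compact and symmetric, and $\|\bW f\|_\infty\le\|f\|_{L^1}\le\|f\|$. All fields below are bounded by $B=K+1$. In Sections~\ref{prelim} and \ref{energy}, the positive constants $c,C$ depend only on $g$ and on an upper bound for $K$.

Let $\D$ be the open unit disk, $S=\{0\le\Imp\omega\le a\}$, and $\Gamma=\R+ia$. If $f$ is continuous on $S$, holomorphic inside, and $O(1+|\omega|)$, then \eqref{G} gives
\begin{equation}\label{shift}
\int_\R gf\,d\omega=\int_\Gamma gf\,d\omega .
\end{equation}

\subsection{The characteristics}

In the variable $\zeta=e^{i\theta}$, the characteristics of \eqref{MF} solve
\begin{equation}\label{ric}
\dot\zeta=f(b,\zeta):=i\omega\zeta+\tfrac12\big(b-\bar b\zeta^2\big).
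\end{equation}
We consider \eqref{ric} for all $\zeta\in\overline\D$ and $\omega\in S$. The identity
\begin{equation}\label{mod}
\tfrac{d}{dt}|\zeta|^2=-2\Imp\omega\,|\zeta|^2+\Rep(\bar b\zeta)\,(1-|\zeta|^2)
\end{equation}
shows that $\overline\D$ is forward invariant. Let $M_{\tau,t}(\zeta,\omega)$ be the flow from time $\tau$ to time $t$ at a given $x$. It is holomorphic in $(\zeta,\omega)$. The flows of two fields satisfy
\begin{equation}\label{gronwall}
|M_{0,t}-\tilde M_{0,t}|\le\int_0^te^{B(t-\tau)}|b(\tau)-\tilde b(\tau)|\,d\tau .
\end{equation}

A \emph{state} is a measurable family of probability measures $\rho(d\theta\,|\,\omega,x)$. We write
\[
\langle\rho_x,\varphi\rangle=\int_\R\int\varphi(e^{i\theta},\omega)\,\rho(d\theta\,|\,\omega,x)\,g(\omega)\,d\omega .
\]
The solution of \eqref{MF} with initial state $\rho^0$ is the image of $\rho^0$ under $M_{0,t}$, so that $Z(t,x)=\langle\rho^0_x,M_{0,t}\rangle$. By \eqref{gronwall} and the contraction principle for $b\in C([0,T];L^\infty)$, it exists and is unique for all $t\geq0$. Since $g$ has a first moment, $Z$ is $C^1$ in $t$ and $|\dot Z|\le C$.

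\begin{lem}\label{contract}
There is $\kappa<1$ such that for $\omega\in\Gamma$ the disk $|\zeta|\le\kappa$ is forward invariant and contains $M_{\tau,t}(\overline\D,\omega)$ for $t\ge\tau+1$. Moreover,
\[
|\partial_\zeta M_{\tau,t}|\le Ce^{-a(t-\tau)}\quad\text{on }\overline\D\times\Gamma,\qquad t\ge\tau .
\]
\end{lem}

\begin{proof}
If $\kappa$ is close to $1$, the right-hand side of \eqref{mod} is at most $-(1-\kappa^2)$ for $\kappa\le|\zeta|\le1$. This proves the first claim. Inside the smaller disk, \eqref{mod} gives $\Rep(\bar b\zeta)\ge-\frac{d}{dt}\log(1-|\zeta|^2)$. Hence $\int_\tau^t\Rep(\bar b\zeta)\ge-B+\log(1-\kappa^2)$ along every trajectory. It remains to note that $\partial_\zeta M_{\tau,t}=\exp\int_\tau^t(i\omega-\bar b\zeta)$.
\end{proof}

\subsection{Patterns and the energy}

For a constant field $\beta\in\C$, equation \eqref{ric} has the fixed point
\[
z_\beta(\omega)=\frac{\beta}{s-i\omega},\qquad s=\sqrt{|\beta|^2-\omega^2},\qquad\Rep s\ge\Imp\omega,
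\]
with $z_0=0$. It is continuous for $\Imp\omega\ge0$, holomorphic for $\Imp\omega>0$, and bounded by $1$. On $\Gamma$ we have $|z_\beta|\le\kappa$ by Lemma~\ref{contract}. A direct calculation gives $i\omega-\bar\beta z_\beta=-s$, so the derivative of $z_\beta$ with respect to $\beta$ is
\begin{equation}\label{Dz}
Dz_\beta[v]=\frac{v-z_\beta^2\,\bar v}{2s}.
\end{equation}
Since $\Rep s\ge a$ on $\Gamma$, the quantities $s$, $z_\beta$, and $Dz_\beta$ are Lipschitz in $\beta$, uniformly in $\omega\in\Gamma$.

For $\beta\in L^\infty(I)$, let $\rho_\beta(\cdot\,|\,\omega,x)$ be the harmonic measure of $\D$ at the point $z_{\beta(x)}(\omega)$. If $|\omega|\le|\beta(x)|$, this is the point mass at the stable locked phase. Otherwise it is the invariant density of a drifting oscillator. Thus $\rho_\beta$ is the usual partially locked state in the field $\beta$, and $\rho_0$ is the incoherent state. Since $g$ is even, the order parameter of $\rho_\beta$ is
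\begin{equation}\label{Lambda}
\int_\Gamma gz_\beta\,d\omega=R(|\beta|)\frac{\beta}{|\beta|}=\nabla\Lambda(\beta),\qquad\Lambda(\beta)=\int_0^{|\beta|}R(r)\,dr .
\end{equation}

The function $R$ is odd and real analytic, $R(\infty)=1$, and
\[
R'(r)=\int_{-1}^1g(ru)\frac{u^2\,du}{\sqrt{1-u^2}},\qquad\chi:=R'(0)=\frac{\pi g(0)}2 .
\]
So $R$ is increasing and strictly concave on $[0,\infty)$. The Hessian of $\Lambda$ has the positive eigenvalues $R'(r)$ and $R(r)/r$, where $r=|\beta|$. Therefore $\nabla\Lambda:\C\to\D$ is an analytic diffeomorphism, and its inverse is $\nabla\Psi$. The gradient of the energy is
\[
\cG(Z)=\nabla\Psi(Z)-K\bW Z .
\]
A \emph{pattern} is a function $Z\in L^\infty(I;\C)$ with $Z=\nabla\Lambda(K\bW Z)$, or equivalently $\cG(Z)=0$. Then $\|Z\|_\infty\le R(K)<1$, and $\rho_b$ with $b=K\bW Z$ is a stationary solution of \eqref{MF}.

\subsection{The weak topology}

Let $\cA$ be the space of continuous functions $\varphi$ on $\overline\D\times S$ that are holomorphic in the interior and $O(1+|\omega|)$. Put
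\[
[\varphi]=\sup_{\overline\D\times\Gamma}\frac{|\varphi(\zeta,\omega)|}{1+|\omega|}.
\]
We define $d(\rho,\tilde\rho)$ as the least $\eps\in[0,\infty]$ such that, for almost every $x$,
\[
|\langle\rho_x-\tilde\rho_x,\varphi\rangle|\le\eps[\varphi]\qquad\text{for all }\varphi\in\cA .
\]
The choice $\varphi=\zeta$ gives $\|Z-\tilde Z\|_\infty\le d(\rho,\tilde\rho)$. The choices $\varphi=\zeta^le^{i\tau\omega}$, $l\ge0$, $\tau\in\R$, show that convergence in $d$ implies weak convergence of measures.

By the mean value property and \eqref{shift},
\begin{equation}\label{mean}
\langle\rho_\beta,\varphi\rangle=\int_\Gamma g(\omega)\,\varphi(z_\beta(\omega),\omega)\,d\omega .
\end{equation}
By Cauchy's estimate, for $\omega\in\Gamma$ the function $\varphi(\cdot,\omega)$ has Lipschitz constant $C[\varphi](1+|\omega|)$ on $|\zeta|\le\kappa$. Hence
\begin{equation}\label{lip}
d(\rho_\beta,\rho_{\tilde\beta})\le C\|\beta-\tilde\beta\|_\infty .
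\end{equation}
For the same reason, the Poisson kernels centered at $(1-\eta)z_\beta$ are within $C\eta$ of $\rho_\beta$. So every neighborhood of $\rho_\beta$ contains states that have a density.

\begin{lem}\label{forget}
Let $\|\beta\|_\infty\le B$, $\eps=d(\rho^0,\rho_\beta)<\infty$, and $z(t)=M_{0,t}(z_\beta,\omega)$. Then
\begin{align}
&|z(t)-z_\beta|\le C\int_0^te^{-a(t-\tau)}|b(\tau)-\beta|\,d\tau\qquad\text{on }\Gamma,\label{f1}\\
&Z(t)=\int_\Gamma gz(t)\,d\omega+e(t),\qquad|e(t)|+|\dot e(t)|\le C\eps e^{-at},\label{f2}\\
&d(\rho(t),\rho_\beta)\le C\eps e^{-at}+C\int_0^te^{-a(t-\tau)}\|b(\tau)-\beta\|_\infty\,d\tau .\label{f3}
\end{align}
\end{lem}

\begin{proof}
We have $\partial_\tau M_{\tau,t}(z_\beta)=-\partial_\zeta M_{\tau,t}(z_\beta)f(b(\tau),z_\beta)$ and $|f(b,z_\beta)|\le|b-\beta|$. Integration in $\tau$ gives \eqref{f1}.

Functions of $\omega$ alone have zero pairing with $\rho^0-\rho_\beta$. Thus, by \eqref{mean},
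\begin{equation}\label{split}
\langle\rho(t),\varphi\rangle=\int_\Gamma g\,\varphi(z(t),\omega)\,d\omega+\big\langle\rho^0-\rho_\beta,\ \varphi(M_{0,t},\omega)-\varphi(z(t),\omega)\big\rangle .
\end{equation}
By Lemma~\ref{contract}, $|M_{0,t}-z(t)|\le Ce^{-at}$ on $\overline\D\times\Gamma$. Also,
\[
\partial_t(M_{0,t}-z)=\big(i\omega-\tfrac12\bar b(M_{0,t}+z)\big)(M_{0,t}-z).
\]
Taking $\varphi=\zeta$ in \eqref{split}, we obtain \eqref{f2}.

For general $\varphi$, the last term in \eqref{split} is at most $2\eps[\varphi]$ for all $t$. For $t\ge1$ it is at most $C\eps e^{-at}[\varphi]$, because both arguments of $\varphi$ then lie in $|\zeta|\le\kappa$. Together with \eqref{f1}, this proves \eqref{f3}.
\end{proof}

By \eqref{f3}, if $d(\rho^0,\rho_0)<\infty$ and the field converges in $L^\infty$, then the solution converges to the state of a pattern. This is why no other stationary solutions of \eqref{MF} are considered.

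\section{The energy inequality}\label{energy}

\subsection{The memory kernel}

For $|\beta|\le B$ and $\tau\ge0$, define a real linear map $m(\tau):\C\to\C$ by
\[
m(\tau)v=\int_\Gamma g(\omega)\,e^{-s\tau}Dz_\beta[v]\,d\omega .
\]
By \eqref{G} and \eqref{Lambda},
\begin{equation}\label{mbound}
|m(\tau)|+|m'(\tau)|+|m''(\tau)|\le Ce^{-a\tau},\qquad m(0)=D^2\Lambda(\beta)\ge c .
\end{equation}
A rotation of $\beta$ conjugates $m$ by the same rotation, so we may take $\beta=r\ge0$. Then, by \eqref{Dz}, $m(\tau)$ multiplies the real part of $v$ by $m_-(\tau)$ and the imaginary part by $m_+(\tau)$, where
\[
m_\pm(\tau)=\int_\Gamma g(\omega)\,e^{-s\tau}\,\frac{1\pm z_r^2}{2s}\,d\omega .
\]
These functions are real, because the reflection $\omega\mapsto-\bar\omega$ conjugates the integrand. The next lemma is the key to the variational principle.

\begin{lem}\label{positive}
For $\nu\in\R$ and $\Omega=\sqrt{r^2+\nu^2}$,
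\begin{equation}\label{P}
P_\pm(\nu):=\int_0^\infty m_\pm(\tau)\cos\nu\tau\,d\tau
=\frac12\int_\R\frac{g(\omega)-g(\Omega)}{\Omega^2-\omega^2}\,\big(1\pm\Rep z_r(\omega)^2\big)\,d\omega .
\end{equation}
Moreover, $P_\pm(\nu)\ge c/(1+\nu^2)$ and $-m_\pm'(0)\ge c$.
\end{lem}

\begin{proof}
Since $s^2+\nu^2=\Omega^2-\omega^2$, integration in $\tau$ gives
\[
P_\pm(\nu)=\frac12\int_\Gamma g(\omega)\,\frac{1\pm z_r^2}{\Omega^2-\omega^2}\,d\omega .
\]
The fraction is holomorphic in the upper half-plane and is $O(|\omega|^{-2})$, so its integral over $\Gamma$ vanishes. We may therefore replace $g(\omega)$ by $g(\omega)-g(\Omega)$. Because $g$ is even, this removes the poles at $\pm\Omega$, including the double pole when $\Omega=0$. Moving the contour to $\R$ and taking the real part, we obtain \eqref{P}.

Both factors in the integrand of \eqref{P} are nonnegative, the first by unimodality and the second because $|z_r|\le1$. On $[2B,2B+1]$ we have $|z_r|\le r/\omega\le\frac12$, so the second factor is at least $\frac34$ there. The integral of the first factor over this interval is a positive continuous function of $\Omega\geq0$, asymptotic to a positive multiple of $\Omega^{-2}$ at infinity. This gives the bound on $P_\pm$. The same interval gives the bound on $-m_\pm'(0)=\frac12\int_\R g\,(1\pm\Rep z_r^2)\,d\omega$.
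\end{proof}

Let $\sigma$ be a $\C$-valued measure on $[0,T]$ consisting of an atom $j$ at $0$ and a bounded density $p$. Set
\begin{equation}\label{uw}
u(t)=\int_{[0,t]}m(t-\tau)\,d\sigma(\tau),\qquad w(t)=-\int_{[0,t]}m'(t-\tau)\,d\sigma(\tau).
\end{equation}

\begin{lem}\label{linear}
$\displaystyle\int_0^Tm(0)^{-1}u\cdot w\,dt\ge c\int_0^T|w|^2\,dt$.
\end{lem}

\begin{proof}
It suffices to treat one component, so let $m=m_\pm$, $P=P_\pm$, and let $\sigma$ be real. Define
\[
Q(\sigma)=\frac12\iint m(|t-\tau|)\,d\sigma(t)\,d\sigma(\tau)=\frac1{2\pi}\int_\R P(\nu)\,|\hat\sigma(\nu)|^2\,d\nu .
\]
For our measure, $Q(\sigma)=\frac12m(0)j^2+\int_0^Tup\,dt$. Since $w=m(0)p-\dot u$ and $u(0)=m(0)j$,
\[
\int_0^T\frac{uw}{m(0)}\,dt=Q(\sigma)-\frac{u(T)^2}{2m(0)}=Q(\tilde\sigma),
\]
where $\tilde\sigma$ is $\sigma$ with an additional atom $-u(T)/m(0)$ at $T$. This atom does not affect $w$ on $[0,T)$. By \eqref{mbound}, the Fourier transform of $m'\mathbf 1_{[0,\infty)}$ is bounded by $C/(1+|\nu|)$. Plancherel's theorem and Lemma~\ref{positive} now give
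\[
\int_0^Tw^2\,dt\le C\int_\R\frac{|\hat{\tilde\sigma}(\nu)|^2}{1+\nu^2}\,d\nu\le CQ(\tilde\sigma).\qedhere
\]
\end{proof}

\subsection{The nonlinear estimate}

Let $\beta\in L^\infty(I)$, $\|\beta\|_\infty\le B$. The field $\beta$ need not come from a pattern. Consider a solution of \eqref{MF} with
\begin{equation}\label{near}
\eps:=d(\rho^0,\rho_\beta)\le\delta,\qquad\|b(t)-\beta\|_\infty\le\delta\quad\text{for }0\le t\le T .
\end{equation}
Put $\gamma=a/2$, $j=b(0)-\beta$, $E(t)=\cE(Z(t))$, and
\[
N(t)=(\eps+\|j\|)e^{-\gamma t}+\int_0^te^{-\gamma(t-\tau)}\|\dot Z(\tau)\|\,d\tau .
\]
The function $N$ measures the recent motion of the order parameter. It is bounded and Lipschitz.

\begin{prop}\label{ineq}
There is $\delta_0>0$, depending only on $g$ and on an upper bound for $K$, such that \eqref{near} with $\delta\le\delta_0$ implies
\begin{align}
&\|\cG(Z(t))\|+\|\dot Z(t)\|+\|\dot b(t)\|_\infty\le CN(t),&&0\le t\le T,\label{e1}\\
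&E(t_1)+c\int_{t_0}^{t_1}N^2\,dt\le E(t_0)+CN(t_0)^2,&&0\le t_0\le t_1\le T.\label{e2}
\end{align}
If $\rho^0=\rho_\beta$, then also
\begin{equation}\label{e3}
E(t_1)+c\int_0^{t_1}N^2\,dt\le E(0),\qquad1\le t_1\le T .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1.} Fix $x$. Let $s$ and $m$ correspond to $\beta(x)$. Let $\sigma$ have the atom $j$ at $0$ and the density $\dot b$, define $u,w$ by \eqref{uw}, and put $n(t)=\int_{[0,t]}e^{-\gamma(t-\tau)}|d\sigma|$. We claim that
\begin{equation}\label{expand}
\cG(Z)=-m(0)^{-1}u+O(\delta n+\eps e^{-\gamma t}),\qquad\dot Z=w+O(\delta n+\eps e^{-\gamma t}).
\end{equation}

Let $z$ be as in Lemma~\ref{forget}, and let $y=z(t)-z_{b(t)}$ on $\Gamma$. Since $f(b,z_b)=0$,
\[
\dot z=Ay,\qquad\dot y=Ay-Dz_b[\dot b],\qquad A:=i\omega-\tfrac12\bar b(z+z_b).
\]
By \eqref{f1} and \eqref{near}, uniformly on $\Gamma$,
\[
A=-s+O(\delta),\qquad Dz_b=Dz_\beta+O(\delta),\qquad y(0)=-Dz_\beta[j]+O(\delta|j|).
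\]
For small $\delta$ we have
\[
\Big|\exp\int_\tau^tA-e^{-s(t-\tau)}\Big|\le C\delta(t-\tau)e^{-(a-C\delta)(t-\tau)}\le C\delta e^{-\gamma(t-\tau)}.
\]
Variation of constants therefore gives
\[
y(t)=-\int_{[0,t]}e^{-s(t-\tau)}Dz_\beta[d\sigma(\tau)]+O(\delta n(t)).
\]
We integrate $y$ and $Ay$ against $g$ over $\Gamma$, using $|A|\le C(1+|\omega|)$, \eqref{G}, and \eqref{f2}. This yields the second formula in \eqref{expand} and
\[
Z-\nabla\Lambda(b)=-u+O(\delta n+\eps e^{-\gamma t}).
\]
By \eqref{f3}, both $Z$ and $\nabla\Lambda(b)$ lie within $C\delta$ of $\nabla\Lambda(\beta)$, whose modulus is at most $R(B)<1$. Hence
\[
\cG(Z)=\nabla\Psi(Z)-\nabla\Psi(\nabla\Lambda(b))=\big(m(0)^{-1}+O(\delta)\big)\big(Z-\nabla\Lambda(b)\big).
\]
As $|u|+|w|\le Cn$, the claim follows.

We have $\|\dot b\|\le\|\dot b\|_\infty\le K\|\dot Z\|$, so $\|n(t)\|\le CN(t)$. Thus \eqref{expand} implies \eqref{e1}.

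\emph{Step 2.} Let $\|\cdot\|_*$ be the norm of $L^2((t_0,t_1)\times I)$, and put $X=\|\dot Z\|_*$ and $N_0=N(t_0)$. Define $u_1,w_1,n_1$ like $u,w,n$, using only the restriction of $\sigma$ to $(t_0,t_1)$. By Young's inequality, $\|u_1\|_*+\|n_1\|_*\le CX$. The part of $\sigma$ in $[0,t_0]$ contributes $O(e^{-\gamma(t-t_0)}n(t_0))$ to $u$, $w$, and $n$. Hence \eqref{expand} gives
\[
\|\cG(Z)+m(0)^{-1}u_1\|_*+\|\dot Z-w_1\|_*\le C(\delta X+N_0).
\]
Since $\dot E=(\cG(Z),\dot Z)$, Lemma~\ref{linear}, applied at each $x$, yields
\begin{align*}
E(t_1)-E(t_0)&\le-c\|w_1\|_*^2+C(\delta X+N_0)X\\
&\le-\tfrac c2X^2+C(\delta X+N_0)(X+N_0).
\end{align*}
For small $\delta$ the right-hand side is at most $-\frac c4X^2+CN_0^2$. Also $\int_{t_0}^{t_1}N^2\le C(N_0^2+X^2)$. This proves \eqref{e2}.

\emph{Step 3.} Let $\eps=0$ and $t_0=0$, and put $Y=X+\|j\|$. Then $\|u\|_*+\|n\|_*\le CY$. Applying Lemma~\ref{linear} to the whole measure $\sigma$, we find
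\[
E(t_1)-E(0)\le-c\|w\|_*^2+C\delta Y^2,\qquad X\le\|w\|_*+C\delta Y .
\]
By Lemma~\ref{positive} and \eqref{mbound}, $-m'(t)\ge c$ on a fixed interval $[0,\tau_0]\subset[0,1]$. On this interval \eqref{uw} gives $|j|\le C|w(t)|+C\int_0^t|\dot b|$. Since $t_1\geq 1$, it follows that $\|j\|\le C(\|w\|_*+X)$. For small $\delta$ we conclude that $Y\le C\|w\|_*$, and hence $E(t_1)-E(0)\le-cY^2$. Finally, $\int_0^{t_1}N^2\le CY^2$, which proves \eqref{e3}.
\end{proof}

\section{Stability of patterns}\label{stability}

Let $Z_*$ be a pattern, $b_*=K\bW Z_*$, and $\rho_*=\rho_{b_*}$. We call $Z_*$ \emph{stable} if $\rho_*$ is Lyapunov stable in the metric $d$. Local minimality of $\cE$ refers to the norm of $L^\infty$. The Hessian of $\cE$ at $Z_*$ is
\[
\bL=D^2\Psi(Z_*)-K\bW .
\]
By rotation invariance, $\bL(iZ_*)=0$. We call $Z_*$ a \emph{nondegenerate minimizer} if $\bL\ge0$ on $L^2$ and $\ker\bL=\R\,iZ_*$. From now on constants may also depend on $W$ and $Z_*$.

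\begin{thm}\label{main}
A pattern $Z_*$ is stable if and only if it is a local minimizer of $\cE$. More precisely:
\begin{enumerate}
\item[(a)] Let $Z_*$ be a local minimizer. There are $\eps_0,\vartheta,C>0$ such that every solution with $\eps=d(\rho^0,\rho_*)\le\eps_0$ satisfies
\[
d(\rho(t),\rho_*)\le C\eps^\vartheta,\qquad d(\rho(t),\rho_{b_\infty})\le C(1+t)^{-\vartheta},\qquad t\ge0 .
\]
Here $b_\infty=K\bW Z_\infty$ for a pattern $Z_\infty$ with $\cE(Z_\infty)=\cE(Z_*)$. If $Z_*$ is a nondegenerate minimizer, then the convergence is exponential and $Z_\infty=e^{i\alpha}Z_*$ for some $\alpha\in\R$.
\item[(b)] Suppose $Z_*$ is not a local minimizer. There is $c_0>0$ such that every neighborhood of $\rho_*$ contains an initial state whose solution satisfies $\cE(Z(T))\le\cE(Z_*)-c_0$ at some time $T$.
\end{enumerate}
\end{thm}

\begin{rem}
In case (b), $Z(T)$ lies at a fixed positive distance from every rotation of $Z_*$. The instability is therefore visible in the order parameter and is not a drift along a symmetry.
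\end{rem}

\begin{thm}\label{nohopf}
There is $\delta_1>0$, depending only on $g$ and on an upper bound for $K$, with the following property. If $d(\rho^0,\rho_0)<\infty$ and $\|b(t)-b(t')\|_\infty\le\delta_1$ for all sufficiently large $t,t'$, then $\rho(t)$ converges in $d$ to the state of a pattern.
\end{thm}

In particular, no periodic solution at finite distance from $\rho_0$ has a field of small nonzero amplitude. So Hopf bifurcations do not occur on any graphon.

Both proofs use a gradient inequality, which we derive by Simon's method \cite{Sim83}. In the rest of this section we subtract a constant from $\cE$ so that $\cE(Z_*)=0$.

\begin{lem}\label{loj}
There are $\vartheta\in(0,\frac12]$ and an $L^\infty$ neighborhood $U$ of $Z_*$ such that
\begin{equation}\label{LS}
|\cE(Z)|^{1-\vartheta}\le C\|\cG(Z)\|,\qquad Z\in U .
\end{equation}
A nondegenerate minimizer is a local minimizer. In this case one can take $\vartheta=\frac12$, and all patterns in $U$ are rotations of $Z_*$.
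\end{lem}

\begin{proof}
The operator $\bL$ is a compact symmetric perturbation of a positive definite multiplication operator. Its kernel is finite dimensional and lies in $L^\infty$, because $\bW L^2\subset L^\infty$. Let $\Pi$ be the orthogonal projection onto the kernel. Then $\bL+\Pi$ is invertible on $L^2$. It is also invertible on $L^\infty$, since $(\bL+\Pi)v=v_1$ means $D^2\Psi(Z_*)v=v_1+K\bW v-\Pi v$.

The map $\mathcal N(Z)=\cG(Z)+\Pi(Z-Z_*)$ is analytic on $L^\infty$ near $Z_*$, and thus has an analytic local inverse. On a small $L^\infty$ ball around $Z_*$, the function $D^2\Psi(Z)$ is uniformly close to $D^2\Psi(Z_*)$. Hence, on this ball, $\cG$ is Lipschitz in $L^2$ and $\|Z-Y\|\le C\|\mathcal N(Z)-\mathcal N(Y)\|$.

Given $Z$ near $Z_*$, let $\xi=\Pi(Z-Z_*)$ and $Y=\mathcal N^{-1}(\xi)$. Then $\mathcal N(Z)-\mathcal N(Y)=\cG(Z)$, so
\[
\|Z-Y\|+\|\cG(Y)\|\le C\|\cG(Z)\|,\qquad|\cE(Z)-\cE(Y)|\le C\|\cG(Z)\|^2 .
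\]
The function $F=\cE\circ\mathcal N^{-1}$ is analytic near $0$ in the finite dimensional space $\ker\bL$. It satisfies $F(0)=0$ and $|\nabla F(\xi)|\le C\|\cG(Y)\|$. By \L ojasiewicz's inequality \cite{Loj65}, there is $\vartheta\in(0,\frac12]$ such that $|F|^{1-\vartheta}\le C|\nabla F|$ near $0$. This proves \eqref{LS}.

In the nondegenerate case $\mathcal N(e^{i\alpha}Z_*)=(\sin\alpha)\,iZ_*$, so $Y$ is a rotation of $Z_*$ and $F=0$. This gives $\vartheta=\frac12$ and the claim about patterns. Finally, let $\alpha$ minimize $\|v\|$, where $v=e^{-i\alpha}Z-Z_*$. Then $v\perp iZ_*$, and $\|v\|_\infty$ is small if $Z$ is close to $Z_*$. Since $\bL$ is coercive on the orthogonal complement of its kernel, $\cE(Z)\ge(c-C\|v\|_\infty)\|v\|^2\ge0$.
\end{proof}

Since $N$ is bounded and $1/(1-\vartheta)\le2$, estimates \eqref{e1} and \eqref{LS} give
\begin{equation}\label{EN}
\big(|E(t)|+N(t)^2\big)^{1-\vartheta}\le CN(t)
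\end{equation}
whenever Proposition~\ref{ineq} applies and $Z(t)\in U$.

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Shrink $U$ so that $\cE\ge0$ on $U$, and take $\beta=b_*$. By \eqref{f3}, we can fix $\delta\le\delta_0$ so that \eqref{near} implies $Z(t)\in U$ on $[0,T]$. We may assume $\eps>0$, and then $N>0$. Note that $\|j\|_\infty\le K\eps$.

Let $T$ be any time for which \eqref{near} holds, and let $J(t)=\int_t^TN^2$. By \eqref{e2} and $E(T)\ge0$, we have $cJ\le E+CN^2$. Hence, by \eqref{EN},
\begin{equation}\label{J}
J^{1-\vartheta}\le CN,\qquad-\frac{d}{dt}J^\vartheta=\frac{\vartheta N^2}{J^{1-\vartheta}}\ge cN .
\end{equation}
Integrating and using \eqref{e1}, we obtain
\begin{equation}\label{length}
\int_t^T\|\dot b\|_\infty\,d\tau\le CJ(t)^\vartheta .
\end{equation}
Also $J(0)^\vartheta\le CN(0)^{\vartheta/(1-\vartheta)}\le C\eps^\vartheta$. Thus $\|b(t)-b_*\|_\infty\le C\eps^\vartheta$ on $[0,T]$, with $C$ independent of $T$. For small $\eps$ this is less than $\delta/2$. By continuity, \eqref{near} holds for all $T$, and \eqref{f3} gives the first estimate in (a).

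Now take $T=\infty$. By \eqref{J}, $\dot J=-N^2\le-cJ^{2-2\vartheta}$. So $J^\vartheta\le C(1+t)^{-\vartheta}$, and the decay is exponential if $\vartheta=\frac12$. By \eqref{length}, $b(t)$ converges in $L^\infty$ to some $b_\infty$ at this rate. Estimate \eqref{f3} with $\beta=b_\infty$, together with \eqref{lip}, gives the convergence of $\rho(t)$. In particular, $Z(t)\to Z_\infty=\nabla\Lambda(b_\infty)$, and $b_\infty=K\bW Z_\infty$. So $Z_\infty$ is a pattern. It lies in $U$ for small $\eps$, and the remaining claims follow from Lemma~\ref{loj}.

(b) Choose $Z_k\to Z_*$ in $L^\infty$ with $\cE(Z_k)<0$. Let $\beta=\nabla\Psi(Z_k)$ and $\rho^0=\rho_\beta$. Then $Z(0)=Z_k$, and $d(\rho^0,\rho_*)\to0$ by \eqref{lip}. The jump $j=-\cG(Z_k)$ tends to zero in $L^\infty$, and it is nonzero by \eqref{LS}.

Fix a small $\delta\le\delta_0/2$, independent of $k$, and let $T\le\infty$ be the first time at which $\|b(t)-b_*\|_\infty=\delta$. For large $k$, Proposition~\ref{ineq} applies up to time $T$, and $Z(t)\in U$ by \eqref{f3}. By \eqref{e1} and Gronwall's inequality, $N\le C\|j\|$ for $t\le\min(1,T)$. Hence $T>1$ and $\|b(1)-b_*\|_\infty\le\delta/2$ for large $k$.

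This time let $J(t)=\int_0^tN^2$, which is positive for $t>0$. Since $E(0)<0$, inequality \eqref{e3} gives $cJ\le-E$ for $1\le t\le T$. By \eqref{EN},
\[
J^{1-\vartheta}\le CN,\qquad\frac{d}{dt}J^\vartheta\ge cN\ge cJ(1)^{1-\vartheta}>0 .
\]
As $E$ is bounded, so is $J$, and therefore $T<\infty$. Finally,
\[
\frac\delta2\le\int_1^T\|\dot b\|_\infty\,dt\le CJ(T)^\vartheta\le C(-E(T))^\vartheta .
\]
This proves (b), with $c_0$ independent of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nohopf}]
Let $\beta=b(t')$ for a large $t'$. By \eqref{f3}, $\limsup d(\rho(t),\rho_\beta)\le C\delta_1$. If $\delta_1$ is small, then after a shift of time Proposition~\ref{ineq} applies for all $t\ge0$. Since $E$ is bounded, \eqref{e2} gives $\int_0^\infty N^2<\infty$. As $N$ is Lipschitz, $N\to0$. Then \eqref{e2} shows that $E(t)$ has a limit, and \eqref{e1} shows that $\|\cG(Z(t))\|$ and $\|\dot b\|_\infty$ tend to zero.

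By compactness of $\bW$, the field converges in $L^2$ to some $b_*$ along a sequence $t_k\to\infty$. Since $Z=\nabla\Lambda(b+\cG(Z))$, the functions $Z(t_k)$ converge in $L^2$ to $Z_*=\nabla\Lambda(b_*)$. Thus $Z_*$ is a pattern and $b(t_k)\to b_*$ in $L^\infty$. Because $\|\dot b\|_\infty\to0$, estimate \eqref{f3} gives $d(\rho(t_k),\rho_*)\to0$. In particular, $E(t)\to\cE(Z_*)=0$.

Let $J(t)=\int_t^\infty N^2$. Letting $t_1\to\infty$ in \eqref{e2}, we get $cJ\le E+CN^2$. So \eqref{J} holds as long as $Z(t)\in U$. (If $N$ vanishes at some time, it vanishes identically and the solution is stationary.) Consequently, while $Z$ stays in $U$ after time $t_k$, the field moves by at most $CJ(t_k)^\vartheta$, which tends to zero. By \eqref{f3}, $Z$ cannot leave $U$ if $k$ is large. Hence $b(t)\to b_*$ in $L^\infty$ and $d(\rho(t),\rho_*)\to0$.
\end{proof}

\section{Synchronization}\label{sync}

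In this section we assume that the largest eigenvalue $\mu$ of $\bW$ is positive. The critical coupling of \cite{CM1} is
\[
K_c=\frac1{\chi\mu}=\frac2{\pi g(0)\mu}.
\]
A \emph{ground state} is a global minimizer of $\cE$ on $\{|Z|\le1\}$. The set of ground states is denoted by $\cM$.

\subsection{Ground states}

The next theorem also covers initial densities that have no regularity.

\begin{thm}\label{ground}
The set $\cM$ is nonempty, is compact in $L^\infty$, and consists of stable patterns. For $K\le K_c$ the only pattern is $Z=0$. For $K>K_c$ the incoherent state is unstable and $0\notin\cM$.

For every $K$ there is a nonempty set of initial densities, relatively open in $L^1(g\,d\theta\,d\omega\,dx)$, for which $\operatorname{dist}_{L^2}(Z(t),\cM)\to0$ as $t\to\infty$.
\end{thm}

\begin{proof}
The function $\Psi$ is convex and lower semicontinuous on $\overline\D$, and $\bW$ is compact. So $\cE$ is weakly lower semicontinuous in $L^2$ and attains its minimum at some $Z$. Let $b=K\bW Z$ and $Y=\nabla\Lambda(b)$. Varying $Z$ along the segment toward $Y$ and using the convexity of $\Psi$, we get
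\[
\int_I\big(\Psi(Y)-b\cdot Y\big)\,dx\ge\int_I\big(\Psi(Z)-b\cdot Z\big)\,dx .
\]
Since $Y(x)$ is the unique minimizer of $y\mapsto\Psi(y)-b(x)\cdot y$, we have $Z=Y$. Thus $Z$ is a pattern, and it is stable by Theorem~\ref{main}. The equation $Z=\nabla\Lambda(K\bW Z)$ shows that the set of patterns is compact in $L^2$. Applied once more, it gives compactness in $L^\infty$.

By strict concavity, $R^{-1}(y)>y/\chi$ for $y>0$. A nonzero pattern therefore satisfies
\[
\chi^{-1}\|Z\|^2<(\nabla\Psi(Z),Z)=K(\bW Z,Z)\le K\mu\|Z\|^2,
\]
which forces $K>K_c$. Conversely, if $K>K_c$ and $v$ is a principal eigenfunction of $\bW$, then $\cE(\tau v)<0$ for small $\tau\ne0$. So $0\notin\cM$, and $0$ is unstable by Theorem~\ref{main}.

We turn to the last claim. Put $D(\rho)=\inf_{Z\in\cM}d(\rho,\rho_{K\bW Z})$. By Theorem~\ref{main}(a), \eqref{lip}, and the compactness of $\cM$, there is $\eps_1>0$ such that $D(\rho(t))\to0$ uniformly over all solutions with $D(\rho^0)\le\eps_1$. For $0<\eta\le\eps_1$, choose $T=T(\eta)\ge1$ so that $D(\rho(t))\le\eta/2$ for all these solutions and all $t\ge T$.

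Fix a density $\tilde\rho^0$ with $D(\tilde\rho^0)\le\eps_1$. Let $\rho^0$ be any initial density, and let $b$ be the field of its solution. Transport $\tilde\rho^0$ by this field, and call the result $\tilde\rho(t)$, with order parameter $\tilde Z$. Then
\[
Z=\tilde Z+e,\qquad e(t,x)=\langle\rho^0_x-\tilde\rho^0_x,M_{0,t}\rangle,\qquad\|e(t)\|_{L^1}\le\|\rho^0-\tilde\rho^0\|_{L^1}.
\]
Moreover, $\|e(t)\|_{L^1}\to0$. Indeed, $g(\rho^0-\tilde\rho^0)$ has zero mean in $\theta$. It can be approximated in $L^1(d\theta\,d\omega\,dx)$ by finite sums of functions $v(\theta,x)e^{-(\omega-\omega_0)^2}$ with $\int v\,d\theta=0$. For each such function we may replace $M_{0,t}$ by $M_{0,t}-M_{0,t}(0,\omega)$ and move the contour to $\Gamma$. By Lemma~\ref{contract}, its contribution is $O(e^{-at})$.

Suppose that $D(\tilde\rho(t))\le\eps_1$, and put $\bar e(t)=\sup_{\tau\ge t}\|e(\tau)\|_{L^1}$. Compare $\tilde\rho$ on $[t,t+2T]$ with the solution of \eqref{MF} that equals $\tilde\rho(t)$ at time $t$. By \eqref{gronwall} and Gronwall's inequality, their fields, and hence their flows, differ by at most $C_T\bar e(t)$. After a time $\tau\in[T,2T]$, both flows map $\overline\D\times\Gamma$ into $|\zeta|\le\kappa$. Also $|\langle\tilde\rho_x(t),\varphi\rangle|\le C[\varphi]$, by \eqref{mean} and $D(\tilde\rho(t))\le\eps_1$. By Cauchy's estimate, the two states are then within $C_T\bar e(t)$ of each other in $d$. Therefore
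\begin{equation}\label{step}
D(\tilde\rho(t+\tau))\le\eta/2+C_T\bar e(t),\qquad T\le\tau\le2T .
\end{equation}
First take $\eta=\eps_1$. If $\|\rho^0-\tilde\rho^0\|_{L^1}$ is small, induction on \eqref{step} gives $D(\tilde\rho(t))\le\eps_1$ for all $t\ge T(\eps_1)$. Now take $\eta$ arbitrary. Since $\bar e(t)\to0$, inequality \eqref{step} gives $D(\tilde\rho(t))\to0$. As $|e|\le2$, we also have $e\to0$ in $L^2$, and the claim follows.
\end{proof}

\subsection{The onset of synchronization}

Let $V$ be the complex eigenspace of $\bW$ for $\mu$, of any dimension, and put
\[
q=\min\Big\{\int_I|v|^4\,dx:\ v\in V,\ \|v\|=1\Big\}.
\]

\begin{cor}\label{onset}
Let $g''(0)<0$. As $K\downarrow K_c$, every ground state $Z$ satisfies
\begin{equation}\label{fork}
h=\bW Z=\frac{\pi^{3/2}g(0)^2\mu^{3/2}}{\sqrt{-g''(0)}}\sqrt{\frac{K-K_c}{q}}\;\big(v+o(1)\big)\quad\text{in }L^\infty,
\end{equation}
where $v\in V$ is a unit vector, depending on $Z$, with $\int_I|v|^4=q$.
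\end{cor}

\begin{proof}
By \eqref{R}, $R(r)=\chi r+\frac\pi{16}g''(0)r^3+O(r^5)$. Hence
\[
\Psi(Z)-\frac{|Z|^2}{2\chi}=\frac\lambda4|Z|^4+O(|Z|^6),\qquad\lambda=-\frac{g''(0)}{\pi^3g(0)^4}.
\]
The left-hand side is positive for $Z\ne0$, so it is at least $c|Z|^4$ on $\overline\D$. With $\eta=K-K_c$,
\[
\cE(Z)=\frac12\big((\chi^{-1}-K_c\bW)Z,Z\big)-\frac\eta2(\bW Z,Z)+\int_I\Big(\Psi(Z)-\frac{|Z|^2}{2\chi}\Big)dx .
\]
Let $Z^\perp$ be the component of $Z$ orthogonal to $V$. For a ground state $\cE(Z)\le0$, so $\|Z^\perp\|^2+\|Z\|^4\le C\eta\|Z\|^2$. Thus $\|Z\|=O(\sqrt\eta)$ and $\|Z^\perp\|=O(\eta)$.

Every sequence of ground states with $\eta\to0$ therefore has a subsequence along which $Z/\sqrt\eta$ converges in $L^2$ to some $v_0\in V$. By the equation $Z=\nabla\Lambda(K\bW Z)$, it also converges in $L^\infty$. Consequently,
\[
\liminf\frac{\cE(Z)}{\eta^2}\ge F(v_0),\qquad F(v):=-\frac\mu2\|v\|^2+\frac\lambda4\int_I|v|^4\,dx .
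\]
On the other hand, $\cE(\sqrt\eta\,v)/\eta^2\to F(v)$ for every $v\in V$. So $v_0$ minimizes $F$ on $V$. This means that $v_0=\sqrt{\mu/(\lambda q)}\,v$, with $v$ as in the statement.
\end{proof}

For a simple eigenvalue, \eqref{fork} is the pitchfork formula of \cite[\S5]{CM2}. If $V$ is spanned by $e^{\pm2\pi ikx}$, then $\int_I|v|^4=1+2|v_+|^2|v_-|^2$, where $v_\pm$ are the two coefficients of the unit vector $v$. The minimum is attained at the pure twisted states, which gives the branches of \cite[\S6]{CM2}. By Theorem~\ref{ground}, these branches are nonlinearly stable.

\subsection{Examples}

We begin with nonnegative graphons. Recall that $W$ is \emph{connected} if there is no set $A\subset I$ of measure strictly between $0$ and $1$ such that $W=0$ almost everywhere on $A\times(I\setminus A)$.

\begin{cor}\label{positiveW}
Let $W\ge0$ be connected and $K>K_c$. The equation $Z=R(K\bW Z)$ has exactly one nonzero solution $Z\ge0$. This solution is positive and is a nondegenerate minimizer, and $\cM=\{e^{i\alpha}Z:\alpha\in\R\}$. In particular, solutions of \eqref{MF} that start near its state converge exponentially to a rotation of that state.
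\end{cor}

\begin{proof}
Since $\cE(|Y|)\le\cE(Y)$, there is a nonnegative ground state. It is nonzero by Theorem~\ref{ground}.

Let $Z\ge0$ be any nonzero solution. On $A=\{Z=0\}$ we have $\bW Z=0$, so $W=0$ on $A\times(I\setminus A)$. Hence $Z>0$ almost everywhere. Let $b=K\bW Z$. The function $p=b/Z=R^{-1}(Z)/Z$ is bounded, and for $Y\in L^2$,
\[
\mathcal Q(Y):=\int_Ip|Y|^2\,dx-K(\bW Y,Y)=\frac K2\iint_{I^2}W(x,y)Z(x)Z(y)\Big|\frac{Y(x)}{Z(x)}-\frac{Y(y)}{Z(y)}\Big|^2dx\,dy .
\]
So $\mathcal Q\ge0$. By connectedness, it vanishes only on the constant multiples of $Z$. Next,
\[
\cE(Y)=\int_I\big(\Psi(Y)-\tfrac12p|Y|^2\big)\,dx+\tfrac12\mathcal Q(Y).
\]
Because $R^{-1}(y)/y$ is strictly increasing, the integrand is minimal exactly when $|Y|=Z$. Hence $\cM=\{e^{i\alpha}Z\}$, which also proves uniqueness. Finally,
\[
(\bL Y,Y)=\int_I\Big(\frac1{R'(b)}-p\Big)(\Rep Y)^2\,dx+\mathcal Q(Y),
\]
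and $1/R'(b)>b/R(b)=p$ by strict concavity. Thus $\bL\ge0$ and $\ker\bL=\R\,iZ$.
\end{proof}

The equation in Corollary~\ref{positiveW} is the continuum form of the self-consistency equation of Restrepo, Ott, and Hunt \cite{ROH05}. The corollary applies to Erd\H os--R\'enyi and small-world graphs and to connected stochastic block models. For $W\equiv1$ it gives the stability of Kuramoto's branch, proved in \cite{MS07,DFG18}.

Our second example is $W(x,y)=G(x-y)$, where $G$ is even and $1$-periodic, with Fourier coefficients $c_k$. Let $c_l>0$ and $K>1/(\chi c_l)$. The equation $r=Kc_lR(r)$ has a unique positive root, and the \emph{twisted state}
\[
Z_l(x)=R(r)\,e^{2\pi ilx}
\]
is a pattern. Put $\Theta=R(r)/(rR'(r))>1$ and
\[
H_k=\begin{pmatrix}\Theta c_l-a_k&d_k\\ d_k&c_l-a_k\end{pmatrix},\qquad
a_k=\frac{c_{l+k}+c_{l-k}}2,\quad d_k=\frac{c_{l+k}-c_{l-k}}2 .
\]

\begin{cor}\label{twist}
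If $c_l=\mu$, then $Z_l$ is a ground state, and hence stable, for every $K>K_c$. In general, $Z_l$ is a nondegenerate minimizer if $H_k$ is positive definite for all $k\ge1$. It is unstable if some $H_k$ has a negative eigenvalue.
\end{cor}

\begin{proof}
For every $Y$ we have $\cE(Y)\ge\int_I(\Psi(Y)-\frac12K\mu|Y|^2)\,dx$. If $c_l=\mu$, the integrand is minimal at $|Y|=R(r)$, and equality holds for $Y=Z_l$. This proves the first claim.

Now write $Y=e^{2\pi ilx}(u+iv)$, with real $u,v$ whose Fourier coefficients are $u_k,v_k$. Since $r/R(r)=Kc_l$ and $1/R'(r)=K\Theta c_l$,
\[
(\bL Y,Y)=K\sum_{k\in\mathbb Z}\big(\Theta c_l|u_k|^2+c_l|v_k|^2-c_{l+k}|u_k+iv_k|^2\big).
\]
The term $k=0$ equals $K(\Theta-1)c_lu_0^2$. For $k\ge1$, the terms $\pm k$ add up to $2K$ times the Hermitian form of $H_k$ at $(u_k,-iv_k)$. Lemma~\ref{loj} and Theorem~\ref{main} complete the proof.
\end{proof}

As $K\to\infty$ we have $\Theta\to\infty$, and the condition on $H_k$ becomes $2c_l>c_{l+k}+c_{l-k}$. This is the criterion of Wiley, Strogatz, and Girvan for identical oscillators \cite{WSG06}. For Lorentzian frequencies, the linear stability of twisted states at finite $K$ was studied in \cite{OWL14}.

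Finally, consider $W(x,y)=\cos2\pi(x-y)$, the example simulated in \cite{CM2}. Here $c_{\pm1}=\frac12$ and all other coefficients vanish. For $l=1$, the only nondiagonal matrix is $H_2$. It has positive diagonal entries and determinant $(\Theta-1)/8>0$. The case $l=-1$ is symmetric. Both twisted states are therefore exponentially stable, up to rotation, for all $K>4/(\pi g(0))$.

\end{document}
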